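\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}^+_2(\mathbb{R})}

\begin{document}

\title[Bridgeland moduli spaces on $Y_d$ and $X_{4d+2}$]{A short proof of the isomorphisms between Bridgeland moduli spaces on $Y_d$ and $X_{4d+2}$}
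\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; secondary 14J45, 14D20, 14D23}
\keywords{Kuznetsov components, Serre-invariant stability conditions, Bridgeland moduli spaces}

\begin{abstract}
We give a short proof of the theorem of Liu and Zhang which identifies the Bridgeland moduli spaces of $(-1)$-classes and of $(-4)$-classes in the Kuznetsov components of the Fano threefolds $Y_d$ and $X_{4d+2}$, for $d=3,4,5$ and arbitrary Serre-invariant stability conditions. We compare two such stability conditions directly, by computing the sign of one value of the antisymmetrized Euler form in two ways. The comparison is the same for all three degrees and all numerical classes. It needs no wall-crossing, no classification of stable objects, no Mukai lemma and no induction on $\mathrm{ext}^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

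A stability condition in the sense of Bridgeland \cite{Bri07} attaches moduli spaces to a triangulated category. Kuznetsov components of prime Fano threefolds carry such conditions by \cite{BLMS23}. Two different threefolds may have equivalent Kuznetsov components, and one then wants to compare their moduli spaces.

We work over $\mathbb{C}$ and fix $d\in\{3,4,5\}$. Let $Y=Y_d$ and $X=X_{4d+2}$ be smooth Fano threefolds of Picard rank one, where $Y$ has index $2$ and degree $d$, and $X$ has index $1$ and degree $4d+2$. Their Kuznetsov components are defined by
\[\Db(Y)=\langle \Ku(Y),\cO_Y,\cO_Y(1)\rangle,\qquad \Db(X)=\langle \cA_X,\cO_X,\mathcal{E}^{\vee}\rangle,\]
where $\mathcal{E}^\vee$ is the rank $2$ Mukai bundle. Kuznetsov \cite{Kuz09} found a correspondence $Z_d$ between the two families of threefolds such that each pair $(Y,X)\in Z_d$ comes with an equivalence $\Phi\colon \Ku(Y)\to\cA_X$.

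We write numerical classes as Chern characters, with $H$ the ample generator and $L$ the class of a line. A class $c$ with $\chi(c,c)=-r$ is a \emph{$(-r)$-class}. The symbols $\cM_\sigma(\cT,c)$ and $\cM^{ss}_\sigma(\cT,c)$ stand for the moduli spaces of $\sigma$-stable objects and of S-equivalence classes of $\sigma$-semistable objects of class $c$ in $\cT$. Our aim is a simpler proof of the main theorem of Liu and Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{LZ21}}]\label{main}
Let $(Y,X)\in Z_d$ with $3\le d\le 5$. Take any Serre-invariant stability conditions $\sigma$ on $\Ku(Y)$ and $\sigma'$ on $\cA_X$.
\begin{enumerate}
\item For all $(-1)$-classes $a$ of $\Ku(Y)$ and $a'$ of $\cA_X$, we have $\cM_\sigma(\Ku(Y),a)\cong\cM_{\sigma'}(\cA_X,a')$.
\item If $d\neq4$, then for all $(-4)$-classes $b$ of $\Ku(Y)$ and $b'$ of $\cA_X$, we have $\cM^{ss}_\sigma(\Ku(Y),b)\cong\cM^{ss}_{\sigma'}(\cA_X,b')$.
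\item If $d=4$, then $\cM^{ss}_\sigma(\Ku(Y),2-2L)\cong\cM^{ss}_{\sigma'}(\cA_X,2-4L)$.
\end{enumerate}
Each isomorphism is induced by $\Phi$, composed with an autoequivalence of $\Ku(Y)$ that matches the two classes.
\end{theorem}

Theorem \ref{iso} gives such isomorphisms for all multiples of $(-1)$-classes. The difficulty is that $\sigma$ and $\sigma'$ are unrelated, so it is not clear that $\Phi$ preserves semistability. This is settled by the next statement. It is known (see Section \ref{related}), but we do not quote it: our contribution is a short proof.

\begin{theorem}[Section \ref{sec-4}]\label{unique}
Any two Serre-invariant stability conditions on $\Ku(Y_d)$, $3\le d\le5$, lie in the same $\GL$-orbit.
\end{theorem}

Here is the idea. Put $\omega(x,y)=\chi(x,y)-\chi(y,x)$. Let $E$ be indecomposable and semistable for one stability condition, and let $A$ be its first Harder--Narasimhan (HN) factor for the other. A diagram chase (Lemma \ref{key}) bounds the phases of $A$ for the first condition and gives $\omega(A,E)\ge0$. On the other hand, the HN filtration writes $\omega(A,E)$ as a sum of non-positive terms. So all the terms vanish. This forces $A$ to split off, and hence $A=E$.

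\subsection{Related work}\label{related}

In \cite{LZ21}, part (1) of Theorem \ref{main} rests on the description of $\cM_\sigma(\Ku(Y),1-L)$ as the surface of lines \cite{PY22}. Parts (2) and (3) go through the moduli space of instanton sheaves, using tilt wall-crossing and a case analysis of spectral sequences. The descriptions of Bridgeland moduli spaces as classical moduli spaces are separate theorems of \cite{LZ21}, which we neither use nor reprove. We do keep their idea of moving $(-1)$-classes by the rotation functor.

The shortest earlier route to Theorem \ref{main} that we know goes through Theorem \ref{unique}, which is due to Jacovskis, Lin, Liu and Zhang \cite[Appendix]{JLLZ} and, for $d=3$, independently to Feyzbakhsh and Pertusi \cite[Theorem 3.2]{FP23}. The case $d=4$ also follows from Macr\`i's work on curves \cite{Mac07}, and the case $d=3$ was recently recovered in \cite[Theorem 6.8]{ALT26}. The argument of \cite{FP23} establishes a weak Mukai lemma, uses it to show that a given object with small $\mathrm{ext}^1$ is stable, and then runs an induction on $\mathrm{ext}^1(E,E)$. It assumes a fractional Calabi--Yau category with negative definite Euler form, which excludes $d=4,5$. We replace these three steps by Lemma \ref{key} and a sign computation. No particular object has to be exhibited, and the rigid objects that occur for $d=5$ are covered by the same argument.

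Several ingredients have precedents. Lemma \ref{key} is an analogue, for slicings, of a lemma of Gorodentsev, Kuleshov and Rudakov about sheaves on a curve \cite[Lemma 7.2]{GKR04}. That lemma is applied to HN filtrations in \cite{GKR04} and \cite[Theorem 2.7]{Mac07}. Its proof uses homological dimension one, which fails for $d=3$, and our proof is different. For $d=3$, the phase estimates in Proposition \ref{serre} are those of \cite[Section 5]{PY22} and \cite[Proposition 3.4]{FP23}. Fixing an even shift by means of a non-zero morphism, as at the end of Section \ref{sec-4}, is a standard device, also used in \cite{LZ21,FP23}. The form $\omega$ appears as a stability weight for quivers in Schofield's work \cite{Sch92}.

\subsection{Further questions}

For quartic double solids and Gushel--Mukai threefolds the Euler form of the Kuznetsov component is symmetric, so $\omega=0$ and our sign computation gives nothing. Can the uniqueness theorem of \cite{FP23,JLLZ} be proved without induction in those cases too?

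\subsection{Structure of the paper}

Section \ref{sec-2} lists the facts we quote about $\Ku(Y)$ and does the lattice computations. Section \ref{sec-3} derives three properties of a Serre-invariant stability condition. Section \ref{sec-4} deduces Theorem \ref{unique} from them, and Section \ref{sec-5} proves Theorem \ref{main}.

\section{Preliminaries}\label{sec-2}

\subsection{Derived categories of Fano threefolds}

Let $S$ be the Serre functor of $\Ku(Y)$ and $\cN$ its numerical Grothendieck group. A functor between Kuznetsov components is \emph{of Fourier--Mukai type} if it is the restriction of a Fourier--Mukai functor between the ambient derived categories. We use the following classical facts, none of which involves stability conditions.

\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}
\item \emph{(\cite[Proposition 3.9]{Kuz09})} The classes $v=1-\frac1dH^2=1-L$ and $w=H-\frac12H^2+(\frac16-\frac1d)H^3$ form a basis of $\cN$, in which $\chi$ has the matrix
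\[J=\begin{pmatrix}-1&-1\\1-d&-d\end{pmatrix}.\]
\item \emph{(\cite{Kuz04,BO95,Orl91}; see \cite{Kuz09})} If $d=3$, then $S^3\cong[5]$. If $d=4,5$, then $\Ku(Y)\cong\Db(\mathcal{B})$ for a hereditary abelian category $\mathcal{B}$, namely coherent sheaves on a genus $2$ curve or representations of the $3$-Kronecker quiver.
\item \emph{(\cite{Kuz09}, \cite[Appendix B]{KPS18})} For $(Y,X)\in Z_d$, the equivalence $\Phi\colon\Ku(Y)\to\cA_X$ is of Fourier--Mukai type. The class $s=1-2L$ of the ideal sheaf of a conic is a $(-1)$-class of $\cA_X$.
\end{enumerate}
\end{theorem}

By Serre duality, $\Db(Y)=\langle\cO_Y,\Ku(Y)\otimes\cO_Y(1),\cO_Y(1)\rangle$. Hence the \emph{rotation functor} $R=\mathbf{L}_{\cO_Y}(-\otimes\cO_Y(1))$ is an autoequivalence of $\Ku(Y)$. Both $R$ and $R^{-1}$ are of Fourier--Mukai type, as each is composed of a mutation and a twist. From $\mathrm{ch}(RE)=e^H\mathrm{ch}(E)-\chi(E(1))$ and Riemann--Roch we get
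\begin{equation}\label{rot}
R_*v=(1-d)v+w,\qquad R_*w=-dv+w.
\end{equation}

\subsection{Numerical classes}

Put $\delta=d-2\in\{1,2,3\}$. The alternating form
\[\omega(x,y)=\chi(x,y)-\chi(y,x)\]
is non-degenerate, since $\omega(v,w)=\delta$. For $c=pv+qw$ we have $-\chi(c,c)=p^2+dpq+dq^2$, a form of discriminant $-3$, $0$ or $5$. So it is positive definite for $d=3$, and in every case its integral zeros lie on one line.

The identity $\chi(x,y)=\chi(y,S_*x)$ gives
\[S_*=J^{-1}J^{t}=\begin{pmatrix}d-1&d(d-2)\\2-d&-d^2+3d-1\end{pmatrix},\qquad \det S_*=1,\qquad \mathrm{tr}\,S_*=2-\delta^2<2.\]
Thus $S_*\neq\pm\mathrm{id}$, and $S_*$ has no positive real eigenvalue. Using $\chi(x,S_*x)=\chi(x,x)$, $\chi(S_*x,x)=\chi(x,S_*^{-1}x)$ and $S_*+S_*^{-1}=(2-\delta^2)\mathrm{id}$, we obtain
\begin{equation}\label{serre-num}
\chi(S_*x,x)=(1-\delta^2)\chi(x,x),\qquad \omega(x,S_*x)=\delta^2\chi(x,x).
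\end{equation}

\begin{lemma}\label{classes}
Every $(-1)$-class in $\cN$ equals $\pm R_*^nv$ for some $n\in\mathbb{Z}$. If $d\ne4$, every $(-4)$-class is twice a $(-1)$-class.
\end{lemma}

\begin{proof}
Put $e_n=(-R_*)^nv$. By \eqref{rot}, the isometry $-R_*$ has trace $\delta$ and determinant $1$, and $e_1=(d-1)v-w$. So $e_{n-1}+e_{n+1}=\delta e_n$, and each pair $(e_n,e_{n+1})$ is a basis of $\cN$ in which $-\chi$ is the quadratic form $p^2+\delta pq+q^2$. Write a $(-1)$-class as
\[a=pe_n+qe_{n+1}=-qe_{n-1}+(p+\delta q)e_n=(q+\delta p)e_{n+1}-pe_{n+2},\]
with $n$ chosen to minimize $|p|+|q|$. If $|p|\ge|q|\ge1$, then $p(p+\delta q)=1-q^2$ gives $|p+\delta q|<|p|$, against minimality. The case $|q|\ge|p|\ge1$ is symmetric. Hence $pq=0$, and $a$ is $\pm e_n$ or $\pm e_{n+1}$.

If $d\neq4$, then $\delta$ is odd, and $p^2+\delta pq+q^2$ is even only when $p$ and $q$ are both even.
\end{proof}

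\section{Bridgeland stability conditions}\label{sec-3}

\subsection{Definitions}

Let $\cT$ be $\Ku(Y)$ or $\cA_X$. As in \cite{LZ21}, stability conditions are taken with respect to the rank two numerical lattice $\cN(\cT)$. Thus $\sigma=(\cP,Z)$ consists of a slicing $\cP$ and a homomorphism $Z\colon\cN(\cT)\to\mathbb{C}$ with $Z(E)\in\mathbb{R}_{>0}e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$. It satisfies the support property: $\|[E]\|/|Z(E)|$ is bounded on semistable objects (see \cite[Appendix A]{BMS16} for the equivalent formulation with a quadratic form). The stable objects of phase $\phi$ are the simple objects of $\cP(\phi)$.

We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the HN factors of $E$, with $\phi^\pm(0)=\mp\infty$. Then $\Hom(F,G)=0$ whenever $\phi^-(F)>\phi^+(G)$. Since $\cT$ is Hom-finite and $\cP(\phi)$ is closed under direct summands, every object of $\cP(\phi)$ is a finite direct sum of indecomposable objects of $\cP(\phi)$. In particular, the classes of indecomposable semistable objects generate $\cN(\cT)$.

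An element of $\GL$ is a pair $(T,g)$, where $T\in\mathrm{GL}_2^+(\mathbb{R})$ and $g$ is an increasing homeomorphism of $\mathbb{R}$ with $g(\phi+1)=g(\phi)+1$ and $Te^{i\pi\phi}\in\mathbb{R}_{>0}e^{i\pi g(\phi)}$. It sends $(\cP,Z)$ to $(\cP\circ g,T^{-1}\circ Z)$.

\begin{definition}
A stability condition $\sigma=(\cP,Z)$ is \emph{Serre-invariant} if the Serre functor $S$ maps it into its own $\GL$-orbit, that is, if for some $(T,g)\in\GL$ we have
\begin{equation}\label{inv}
S(\cP(\phi))=\cP(g(\phi))\ \text{ for all }\phi,\qquad Z\circ S_*=T\circ Z.
\end{equation}
\end{definition}

This property is preserved by the $\GL$-action and by equivalences. Serre-invariant stability conditions exist by \cite{BLMS23,PY22}, but we will not use their construction.

\subsection{Serre-invariant stability conditions on $\Ku(Y)$}

\begin{proposition}\label{serre}
Let $\sigma=(\cP,Z)$ be a Serre-invariant stability condition on $\Ku(Y)$.
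\begin{enumerate}
\item If $\phi^-(G)\ge\phi^+(F)+2$, then $\Hom(F,G)=0$.
\item There is a constant $\kappa>0$ with $\mathrm{Im}\big(\overline{Z(x)}Z(y)\big)=\kappa\,\omega(x,y)$ for all $x,y\in\cN$. In particular, for semistable $F$ and $G$, the number $\omega(F,G)$ has the sign of $\sin\pi(\phi(G)-\phi(F))$.
\item Let $M$ be semistable of phase $\phi$ with $\Ext^1(M,M)=0$. Then $\Ext^1(F,M)=0$ if $\phi^+(F)<\phi$, and $\Ext^1(M,G)=0$ if $\phi^-(G)>\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(T,g)$ be as in \eqref{inv}. We first check that $Z\colon\cN_{\mathbb{R}}\to\mathbb{C}$ is bijective. Otherwise its kernel is an $S_*$-invariant line, so $Z\circ S_*=\lambda Z$ for a real eigenvalue $\lambda$ of $S_*$. Choose $\epsilon=\pm1$ with $|\lambda|^{\epsilon}\le1$. If $E$ is semistable, the objects $S^{\epsilon n}E$ for $n\ge0$ are semistable with bounded central charges. By the support property they have only finitely many classes. As semistable classes generate $\cN$, the map $S_*$ has finite order. But an element of $\mathrm{SL}_2(\mathbb{R})$ of finite order with a real eigenvalue is $\pm\mathrm{id}$, a contradiction.

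It follows that the identity in (2) holds with some $\kappa\ne0$. It also follows that $T$ is conjugate to $S_*$. So $T$ has no positive eigenvalue, and $g(\phi)-\phi$ is never an even integer.

Pick an indecomposable semistable object $Q$ with $\chi(Q,Q)\neq0$. One exists because the isotropic classes lie on one line. Let $\theta$ be its phase. We claim that
\begin{equation}\label{onepoint}
\theta\le g(\theta)\le\theta+2,\qquad\text{and}\qquad g(\theta)\le\theta+1\ \text{ if }\chi(Q,Q)>0.
\end{equation}
The lower bound holds because $\Hom(Q,SQ)=\Hom(Q,Q)^\vee\ne0$. If $d=3$, then $\chi(Q,Q)<0$ and $g^3(\theta)=\theta+5$, whereas $g(\theta)>\theta+2$ would give $g^3(\theta)>\theta+6$. If $d=4,5$, the indecomposable objects $Q$ and $SQ$ lie in shifts of $\mathcal{B}$. Say $Q\in\mathcal{B}[j]$. Then $SQ$ lies in $\mathcal{B}[j]$ or $\mathcal{B}[j+1]$, so $\Hom(SQ,Q[i])=0$ for $i>2$. By \eqref{serre-num}, the numbers $\chi(SQ,Q)$ and $\chi(Q,Q)$ have opposite signs. Hence $\Hom(SQ,Q[i])\ne0$ for some $i\le2$, and $i$ can be taken odd if $\chi(Q,Q)>0$. This gives $g(\theta)\le\theta+i$ and proves \eqref{onepoint}.

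(1) The continuous function $g(\phi)-\phi$ avoids $2\mathbb{Z}$, so by \eqref{onepoint} it takes all its values in $(0,2)$. For non-zero $F,G$ as in (1) we get $\phi^+(SF)<\phi^+(F)+2\le\phi^-(G)$. Thus $\Hom(F,G)=\Hom(G,SF)^\vee=0$.

(2) Let $M$ be semistable of phase $\phi$. By (1) and \eqref{serre-num},
\begin{equation}\label{sine}
\begin{gathered}
\chi(M,M)=\hom(M,M)-\mathrm{ext}^1(M,M),\\
|Z(M)|\,|Z(SM)|\sin\pi(g(\phi)-\phi)=\kappa\,\delta^2\chi(M,M).
\end{gathered}
\end{equation}
Take $M=Q$. If $\chi(Q,Q)>0$, the sine is non-negative by \eqref{onepoint}. If $\chi(Q,Q)<0$, then $\Hom(Q[1],SQ)=\Ext^1(Q,Q)^\vee\ne0$, so $g(\theta)\ge\theta+1$ and the sine is non-positive. In both cases $\kappa>0$.

(3) Here $\chi(M,M)>0$, so \eqref{sine} gives $g(\phi)<\phi+1$. Therefore $\Ext^1(F,M)=\Hom(M[1],SF)^\vee$ and $\Ext^1(M,G)=\Hom(G[1],SM)^\vee$ vanish by comparison of phases.
\end{proof}

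\section{Comparison of Serre-invariant stability conditions}\label{sec-4}

In this section we prove Theorem \ref{unique}. The degree $d$ plays no further role in that proof. The following lemma applies in particular to any truncation of an HN filtration for a second stability condition.

\begin{lemma}\label{key}
Let $\sigma$ be a Serre-invariant stability condition on $\Ku(Y)$. Let $A\xrightarrow{f}E\xrightarrow{h}B$ be an exact triangle with $\Hom(A,B[i])=0$ for all $i\le0$. Then
\[\phi^+(A)\le\phi^+(E)\qquad\text{and}\qquad\phi^-(B)\ge\phi^-(E).\]
\end{lemma}

\begin{proof}
Suppose that $\phi^+(A)>\phi^+(E)$. Let $M\xrightarrow{\iota}A\to A'$ be the triangle in which $M$ is the first HN factor of $A$. Then $f\iota=0$. Put $k=1$ if $\Ext^1(M,M)\ne0$, and $k=0$ otherwise. In either case there is a non-zero morphism $\xi\colon M\to M[k]$, and $\Ext^{k+1}(A',M)=0$ by Proposition \ref{serre}(1) or (3). So $\xi=\eta\iota$ for some $\eta\colon A\to M[k]$.

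The morphism $\iota[k]\,\eta\colon A\to A[k]$ is killed by $f[k]$. It therefore factors through $B[k-1]$, and so it is zero by hypothesis. Thus $\iota[k]\,\xi=0$, and $\xi$ factors through $A'[k-1]$. But $\Hom(M,A'[k-1])=0$ by comparison of phases. Hence $\xi=0$, a contradiction.

The second inequality is dual. Suppose that it fails, and let $B'\to B\xrightarrow{\rho}N$ be the triangle in which $N$ is the last HN factor of $B$, so that $\rho h=0$. Choose $k$ and $0\ne\xi\colon N\to N[k]$ as before. Since $\Ext^{k+1}(N,B')=0$, we can write $\xi=\rho[k]\,\eta$ with $\eta\colon N\to B[k]$. Then $\eta\rho$ factors through a morphism $A[1]\to B[k]$, so it is zero. Thus $\xi\rho=0$, and $\xi$ factors through a morphism $B'[1]\to N[k]$, which is zero as well.
\end{proof}

For stability conditions $\sigma_j=(\cP_j,Z_j)$, $j=1,2$, we denote phases by $\phi_j$ and $\phi_j^\pm$.

\begin{proposition}\label{same}
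Let $\sigma_1,\sigma_2$ be Serre-invariant stability conditions on $\Ku(Y)$. Then every indecomposable $\sigma_1$-semistable object $E$ is $\sigma_2$-semistable.
\end{proposition}

\begin{proof}
Put $\phi=\phi_1(E)$. Let $A=A_1,\dots,A_n$ be the HN factors of $E$ for $\sigma_2$, with phases $\psi=\psi_1>\dots>\psi_n$. Cutting the filtration in two places gives triangles
\[A\to E\to B,\qquad E'\to E\to C,\]
where $C$ is built from the factors with $\psi_j<\psi-1$ and may be zero. Both triangles satisfy the hypothesis of Lemma \ref{key}. Applying it to $\sigma_1$ gives
\begin{equation}\label{bounds}
\phi_1^+(A)\le\phi,\qquad\phi_1^-(B)\ge\phi,\qquad\phi_1^-(C)\ge\phi.
\end{equation}
The triangle $B[-1]\to A\to E$ now shows that all $\sigma_1$-phases of $A$ lie in $[\phi-1,\phi]$. By Proposition \ref{serre}(2) for $\sigma_1$,
\begin{equation}\label{sum}
0\le\omega(A,E)=\omega(A,C)+\sum_{\psi_j\ge\psi-1}\omega(A,A_j).
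\end{equation}

The two stability conditions order $A$ and $C$ in opposite ways: $\phi_1^+(A)\le\phi_1^-(C)$ by \eqref{bounds}, while $\phi_2^+(C)<\phi_2(A)-1$. Comparison of phases and Proposition \ref{serre}(1) give
\[\begin{array}{lll}
\text{from }\sigma_1: & \Ext^i(A,C)=0\ \text{ for } i\ge2,\quad & \Ext^i(C,A)=0\ \text{ for } i\le-1;\\[2pt]
\text{from }\sigma_2: & \Ext^i(A,C)=0\ \text{ for } i\le1, & \Ext^i(C,A)=0\ \text{ for } i\ge1.
\end{array}\]
Hence $\omega(A,C)=-\hom(C,A)\le0$.

By Proposition \ref{serre}(2) for $\sigma_2$, each term $\omega(A,A_j)$ in \eqref{sum} is also non-positive, and it is negative if $\psi-1<\psi_j<\psi$. So no $\psi_j$ lies in this open interval, which means that $\phi_2^+(B)\le\psi-1$. Proposition \ref{serre}(1) for $\sigma_2$ then gives $\Hom(B,A[1])=0$. Therefore $E\cong A\oplus B$, and $B=0$ because $E$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
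By Proposition \ref{serre}(2), the maps $Z_1,Z_2\colon\cN_{\mathbb{R}}\to\mathbb{C}$ are isomorphisms that induce the same orientation. After acting on $\sigma_2$ by $\GL$, we may assume $Z_1=Z_2$. By Proposition \ref{same} and symmetry, $\sigma_1$ and $\sigma_2$ have the same indecomposable semistable objects. For such an object $E$, the number $m(E)=\phi_2(E)-\phi_1(E)$ is an even integer.

Let $E,F$ be two such objects with non-proportional classes. Then $\omega(E,F)\neq0$, so after possibly exchanging them we have $\Hom(E,F[i])\ne0$ for some $i$. By Proposition \ref{serre}(1), the number $\phi_j(F)+i-\phi_j(E)$ lies in $[0,2)$ for both $j=1,2$. Thus $|m(E)-m(F)|<2$, and so $m(E)=m(F)$. If the classes are proportional, we compare both objects with a third one whose class is not proportional to theirs.

So $m$ is constant. Taking direct sums, we get $\cP_1(\phi)=\cP_2(\phi+m)$ for all $\phi$. Thus $\sigma_1$ is obtained from $\sigma_2$ by the element $(\mathrm{id},\,\phi\mapsto\phi+m)$ of $\GL$.
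\end{proof}

\section{Isomorphisms between Bridgeland moduli spaces}\label{sec-5}

In this section we pass from objects to families. Let $\cT\subset\Db(V)$ be $\Ku(Y)\subset\Db(Y)$ or $\cA_X\subset\Db(X)$, with a Serre-invariant stability condition $\sigma=(\cP,Z)$. Let $c\ne0$ be a numerical class, and choose $\phi$ with $Z(c)\in\mathbb{R}_{>0}e^{i\pi\phi}$. A \emph{family} of semistable objects of class $c$ over a scheme $U$ of finite type is a perfect complex on $V\times U$ whose derived fibres over closed points lie in $\cP(\phi)$ and have class $c$.

These families form a stack, and a different choice of $\phi$ only changes them by an even shift. The spaces $\cM^{ss}_\sigma(\cT,c)$ and $\cM_\sigma(\cT,c)$ are the good moduli spaces of this stack and of its substack of stable objects (see \cite{BLMNPS21}). We only use the fact that each space is determined by its stack, through a universal property.

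\begin{lemma}\label{transport}
Let $\Psi\colon\Ku(Y)\to\cA_X$ be an equivalence of Fourier--Mukai type, and let $\sigma,\sigma'$ be Serre-invariant stability conditions on $\Ku(Y),\cA_X$. For every $0\ne c\in\cN$, the functor $\Psi$ induces isomorphisms
\[\cM^{ss}_\sigma(\Ku(Y),c)\cong\cM^{ss}_{\sigma'}(\cA_X,\Psi_*c),\qquad\cM_\sigma(\Ku(Y),c)\cong\cM_{\sigma'}(\cA_X,\Psi_*c).\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{unique} to $\sigma$ and $\Psi^{-1}(\sigma')$. It shows that $\Psi$ maps each category $\cP_\sigma(\phi)$ onto some $\cP_{\sigma'}(\phi')$. So $\Psi$ matches the semistable objects, and the stable objects, on the two sides.

It remains to extend $\Psi$ to families. Let $F\colon\Db(Y)\to\Db(X)$ be the Fourier--Mukai functor $\Psi\circ\mathbf{L}_{\cO_Y}\mathbf{L}_{\cO_Y(1)}$. Its right adjoint $G$ restricts to $\Psi^{-1}$ on $\cA_X$. The unit $\mathrm{id}\to GF$ is an isomorphism on $\Ku(Y)$, and the counit $FG\to\mathrm{id}$ is an isomorphism on $\cA_X$. As for any Fourier--Mukai functor between smooth projective varieties, $G$ is again Fourier--Mukai, and the unit and counit come from morphisms of kernels \cite{CW10}.

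Pulling back the kernels gives functors $F_U,G_U$ between perfect complexes on $Y\times U$ and on $X\times U$, with morphisms $\mathrm{id}\to G_UF_U$ and $F_UG_U\to\mathrm{id}$, all compatible with base change in $U$. On families with fibres in $\Ku(Y)$, respectively $\cA_X$, these morphisms are isomorphisms on every fibre, and hence are isomorphisms. So $F_U$ and $G_U$ define inverse isomorphisms between the stacks of semistable objects, preserving the stable substacks. These induce the required isomorphisms of moduli spaces.
\end{proof}

\begin{theorem}\label{iso}
Let $(Y,X)\in Z_d$ with $3\le d\le5$, and let $\sigma,\sigma'$ be Serre-invariant stability conditions on $\Ku(Y),\cA_X$. Let $a,a'$ be $(-1)$-classes of $\Ku(Y),\cA_X$. Then there are integers $n,k$ such that $\Phi\circ R^n[k]$ induces isomorphisms
\[\cM^{ss}_\sigma(\Ku(Y),ma)\cong\cM^{ss}_{\sigma'}(\cA_X,ma'),\qquad\cM_\sigma(\Ku(Y),ma)\cong\cM_{\sigma'}(\cA_X,ma')\]
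for every $m\ge1$.
\end{theorem}

\begin{proof}
Both $a$ and $\Phi_*^{-1}a'$ are $(-1)$-classes in $\cN$. By Lemma \ref{classes}, we have $\Phi_*^{-1}a'=(-1)^kR_*^na$ for some $n,k$. Apply Lemma \ref{transport} with $\Psi=\Phi\circ R^n[k]$ and $c=ma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{iso} with $m=1$. For $d\ne4$, Lemma \ref{classes} applied to $b$ and $\Phi_*^{-1}b'$ shows that $b$ and $b'$ are twice $(-1)$-classes, so part (2) is the case $m=2$. Part (3) is the case $m=2$, $a=v$, $a'=s$. If $\Phi$ is normalized so that $\Phi_*v=s$, as in \cite{LZ21}, then we can take $n=k=0$ in this last case, and the isomorphism is induced by $\Phi$ itself.
\end{proof}

\end{document}
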